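\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\ord}{ord}

\title{Synchronized Orders in Covering Spaces\\
  with Applications to Cayley Complexes in 3-Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We study finite 2-complexes $X$ whose universal cover embeds in $\R^3$, or in
  any other 3-manifold. The embedding need not respect the action of the
  fundamental group. We show that exactly one of the following holds for such a
  complex. Either some finite cover of $X$ embeds in a 3-manifold, or
  $\pi_1(X)$ contains a Baumslag--Solitar relation $tg^pt^{-1}=g^q$ with $g$ of
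  infinite order and $|p|\ne|q|$. The proof applies the expansion technique for
  {\sc Simultaneous PQ-Ordering} to all covers of $X$ at once and removes the
  remaining obstructions with the orbifold theorem.

  In particular, a hyperbolic or CAT(0) group with a Cayley complex in $\R^3$
  is virtually a 3-manifold group, and a finite group with such a complex is a
  subgroup of $O(4)$. The previous theorem of this kind required an invariant
  embedding. We also characterize the torsion-free groups that occur, and we
  show that it is decidable whether the universal cover, or some finite cover,
  of a given complex embeds in a 3-manifold. Finally, we decide in polynomial
  time whether the complex itself embeds in a 3-manifold, which was known only
  for orientable manifolds.
\end{abstract}

\section{Introduction}

A good drawing of a group can reveal much of its structure. Maschke showed that
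the finite groups with a planar Cayley graph are the finite symmetry groups of
the 2-sphere~\cite{Maschke}. An infinite, finitely generated group with a
planar Cayley graph is virtually a free product of free groups and surface
groups; see~\cite{MacManus} for a more general statement. Here a group
\emph{virtually} has a property if a subgroup of finite index has it. Neither
result assumes that the drawing is symmetric. The existence of one crossing-free
drawing is enough.

We consider the same question one dimension higher. A finite presentation of a
group $G$ defines a 2-complex $X$ with one loop per generator and one face per
relator. Its universal cover $\widetilde X$ is the \emph{Cayley complex} of the
presentation. What can be said about $G$ if $\widetilde X$ embeds in $\R^3$? One
would like to conclude that $G$ is a \emph{3-manifold group}, that is, the
fundamental group of a compact 3-manifold, possibly with boundary.

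Two examples show what can go wrong. First, attach the two boundary curves of
an annulus to a circle, winding two and three times. The fundamental group is
the Baumslag--Solitar group $\langle g,t\mid tg^2t^{-1}=g^3\rangle$, which is
not even virtually a 3-manifold group. Yet the universal cover is the product of
a tree and a line, so it embeds in $\R^3$. Second, replace the annulus by two
one-holed tori. This complex embeds in no 3-manifold, but it has a finite cover
that does. In both examples five sheets meet along the circle. Going around it
permutes them with cycles of lengths two and three, and this permutation
preserves no circular order. The examples differ in whether a finite cover can
unwind it.

We show that these examples are typical. Embedding a 2-complex amounts to
choosing a circular order of the sheets around each edge. Every such order is
constrained from exactly two sides, namely by the two ends of the edge. This is
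the situation that Bl\"asius and Rutter~\cite{BR} exploit for {\sc Simultaneous
PQ-Ordering}. They repeatedly replace an order shared by two PQ-trees with
smaller shared orders. When this makes no more progress, only parity constraints
and questions about single permutations remain. Their process is local, so it
can be carried out in every cover of a complex at the same time. We use it to
compare the universal cover with the finite ones.

\subsection{Related Work}

The problem connects group theory, topology and graph drawing, and we discuss
these in turn.

\paragraph{Cayley Complexes.}
The closest result is due to Georgakopoulos and Kontogeorgiou~\cite{GK}. They
show that a finitely generated group acts faithfully, properly discontinuously
and cocompactly on a simply connected 3-manifold if and only if it has a
generalized Cayley complex with a planar rotation system that is
\emph{invariant} under the group and satisfies a finiteness condition.
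Georgakopoulos and Kim~\cite{GKim} prove that embeddings of finite, simply
connected, locally 3-connected complexes are essentially unique. Kapovich and
Kleiner~\cite{KK05} study the Baumslag--Solitar groups as groups whose complexes
fit into 3-space although their actions do not. To our knowledge, it was open
which groups occur when neither invariance nor local connectivity is assumed.

\paragraph{Finite Covers.}
There are hyperbolic groups that are virtually 3-manifold groups without being
3-manifold groups~\cite{KK00,HST}; our second example follows these
constructions. Passing to a finite cover in order to arrange pieces around a
curve is also central to Ha\"issinsky's work on hyperbolic groups with planar
boundary~\cite{Hai} and to the study of virtually geometric words in free
groups~\cite{GW,Cashen}. Wise~\cite{Wise} showed that Baumslag--Solitar relations
are the only obstruction to subgroup separability in graphs of free groups with
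cyclic edge groups. For arbitrary complexes, finite covers are hard to control:
it is undecidable whether a nontrivial one exists at all~\cite{BW}.

\paragraph{Thickenability.}
Neuwirth~\cite{Neuwirth} gave a combinatorial criterion for a 2-complex to embed
in an orientable 3-manifold, and Skopenkov~\cite{Skopenkov} extended it to all
3-manifolds. Used directly, these criteria take exponential time.
Carmesin~\cite{Carmesin} characterized the finite simply connected complexes
that embed in 3-space. Fulek and T\'oth~\cite{FT} solved the orientable case in
polynomial time. We are not aware of a polynomial-time algorithm that allows
non-orientable manifolds.

\paragraph{Synchronized Orders.}
Bl\"asius and Rutter~\cite{BR} solve the 2-fixed instances of {\sc Simultaneous
PQ-Ordering}. Bl\"asius, Fink and Rutter~\cite{BFR} combine the propagation of
PQ-trees with a treatment of cutvertices that goes back
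to~\cite{Carmesin,FT}. They obtain a quadratic algorithm for {\sc Synchronized
Planarity}, and thus for orientable thickenability. Fink and Rutter~\cite{FR}
improve the running time to $O(m\Delta)$ for size $m$ and maximum synchronized
degree $\Delta$.

\subsection{Contribution and Outline}

Section~\ref{sec:prelim} fixes notation and states the known results we need.
Section~\ref{sec:main} contains the main argument. In
Sections~\ref{sec:moves}--\ref{sec:criterion} we reduce a finite complex to one
from which the thickenable covers can be read off. The moves and their running
time analysis are adapted from~\cite{BR,Carmesin,FT,BFR}. We prove them in the
form we need, for all covers and all orientation classes. In
Sections~\ref{sec:pieces} and~\ref{sec:balanced} we turn the reduced complex into
a decomposition of its fundamental group and construct a thickenable finite
cover (Theorem~\ref{thm:main}). No residual finiteness is assumed. Gluing
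compatible finite quotients is a technique of Hempel~\cite{Hempel}, and the way
we choose the orders of elements follows Wise~\cite{Wise}.

Section~\ref{sec:app} gives the applications. We describe the groups that occur
(Section~\ref{sec:groups}), show that thickenability of the universal cover and
of some finite cover are decidable (Section~\ref{sec:decide}), and solve {\sc
General Thickenability}, where the manifold may be non-orientable, in polynomial
time (Section~\ref{sec:poly}). Section~\ref{sec:concl} lists some remaining
questions.

\section{Preliminaries}
\label{sec:prelim}

We first introduce complexes and the tools for circular orders. We then express
embeddings in terms of such orders and collect three results from group theory
and topology.

\subsection{Complexes, Links and Covers}

A \emph{complex} is a graph, possibly with loops and parallel edges, together
with \emph{faces}, which are discs attached along closed walks of positive
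length. Complexes and their covers are connected and locally finite. The
\emph{size} of a finite complex is the number of its vertices and edges plus the
total length of its faces. A \emph{sheet} of an edge $e$ is one traversal of $e$
by a face. The \emph{degree} of $e$ is the number of its sheets.

Every edge has two \emph{ends}. The \emph{link} of a vertex $v$ is a multigraph
whose \emph{nodes} are the ends at $v$. Its edges, called \emph{corners}, are the
passages of faces through $v$. We assume that links have no loops. This can be
achieved by a simplicial subdivision of linear size, and all our moves preserve
it. The corners at an end of $e$ then correspond to the sheets of $e$. Edges of
degree~0 yield isolated nodes. They impose no constraint, and we ignore isolated
nodes when we describe a link. In a cover, every vertex has the same link as its
image.

A complex is \emph{(orientably) thickenable} if it has a piecewise linear (PL)
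embedding in some (orientable) 3-manifold. We call a finite complex $X$
\emph{spatial} if $\widetilde X$ is thickenable, and \emph{virtually
thickenable} if some finite cover is thickenable.

\subsection{Circular Orders, Permutations and PQ-Trees}
\label{sec:orders}

A permutation of a finite set is \emph{order preserving} if it maps some
circular order of the set to itself. It is \emph{order reversing} if it maps
some circular order to its reversal. Both properties are easy to test.

\begin{lemma}[{\cite[Lemmas 2 and 3]{BR}}]
  \label{lem:perm}
  The order preserving permutations are those whose cycles have equal length.
  The order reversing permutations are those whose square is the identity and
  that have at most two fixed points.
\end{lemma}

A drawing of a graph on the oriented sphere gives each node a \emph{rotation},
the circular order of its incident edges. By an \emph{embedding} of a graph we
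mean the rotations of a crossing-free drawing. A \emph{theta graph} consists of
two \emph{poles} joined by at least three internally disjoint paths. One pole
may have any rotation, and the other then has the opposite one.

A \emph{PQ-tree} represents circular orders of its leaves. The edges around a
P-node may be permuted freely, and those around a Q-node may only be reversed.
For a node $u$ of a biconnected planar graph, the possible rotations are
represented by a PQ-tree, the \emph{embedding tree} of $u$. It can be read off the
SPQR-tree, and its P-nodes correspond to the parallel compositions with pole
$u$~\cite[Section 2.5]{BR}. For $\deg(u)=k\ge4$ this leaves two possibilities.
\begin{compactitem}
\item The tree has an inner edge or consists of a Q-node. Then some set $S$ of
  edges at $u$ with $2\le|S|\le k-2$ is consecutive in every embedding.
\item The tree consists of a P-node. Then the graph is a parallel composition of
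  $k$ parts between $u$ and another node $w$. Each part is an edge $uw$ or comes
  from one component of the graph without $u$ and $w$.
\end{compactitem}

\subsection{Rotations and Thickenings}

A \emph{cocycle} $\omega$ of a complex $Z$ assigns an element of $\Z_2$ to every
edge such that the sum along every face is $0$. An \emph{$\omega$-embedding}
consists of an embedding of every link with the following property. The rotations
at the two ends of an edge $e$, read as orders of its sheets, are opposite if
$\omega(e)=0$ and equal if $\omega(e)=1$. Mirroring the links at a set of
vertices changes $\omega$ by the coboundary of that set. Hence the existence of
an $\omega$-embedding depends only on the class of $\omega$. Let
$W(Z)\subseteq H^1(Z;\Z_2)$ be the set of classes for which one exists.

For a manifold $M$, the class $w_1(M)$ takes the value $1$ exactly on the
orientation reversing loops.

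\begin{lemma}[Neuwirth~\cite{Neuwirth}, Skopenkov~\cite{Skopenkov}]
  \label{lem:neuwirth}
  A complex $Z$ is thickenable if and only if $W(Z)\ne\emptyset$, and orientably
  thickenable if and only if $0\in W(Z)$. The manifold can be chosen to
  deformation retract onto $Z$, and to be compact if $Z$ is finite.
\end{lemma}
\begin{proof}
  Let $Z$ lie in the interior of $M$ and choose a small oriented ball around
  every vertex. Its boundary contains a drawing of the link. Set $\omega(e)=0$
  if and only if the two orientations agree along $e$. Then $\omega$ represents
  the restriction of $w_1(M)$, and the drawings form an $\omega$-embedding.

  Conversely, given an $\omega$-embedding, draw each link on an oriented ball and
  cone it to the center. For each edge $e$, join small discs around its ends by a
  1-handle containing its sheets. The condition on the rotations allows this with
  a handle that respects the orientations exactly if $\omega(e)=0$. We obtain a
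  possibly non-orientable handlebody with $w_1=[\omega]$. The faces meet its
  boundary in disjoint simple closed curves. These are two-sided because $\omega$
  is a cocycle, so we can attach a 2-handle along each of them.
\end{proof}

An $\omega$-embedding lifts to every cover. Thus covers of thickenable complexes
are thickenable. Moreover, $X$ is spatial as soon as every finite subcomplex of
$\widetilde X$ has a topological embedding in $\R^3$. Indeed, such a subcomplex
also has a PL embedding~\cite{Bing}, and hence a $0$-embedding. Since every link
has finitely many embeddings, K\H{o}nig's lemma yields a $0$-embedding of
$\widetilde X$.

\subsection{Groups and Orbifolds}
\label{sec:tools}

An element $g$ of infinite order is \emph{balanced} if $g^p$ and $g^q$ are
conjugate only for $|p|=|q|$. A group is \emph{balanced} if all its elements of
infinite order are. Fundamental groups of orientable 3-manifolds are
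balanced~\cite{Shalen}. A group with a balanced subgroup of finite index is itself
balanced. To see this, note that $tg^pt^{-1}=g^q$ implies
$t^k(g^k)^{p^k}t^{-k}=(g^k)^{q^k}$, and choose $k\ge1$ such that $t^k$ and $g^k$
lie in the subgroup.

We use standard facts on graphs of groups~\cite{Serre}. The vertex groups embed
in the fundamental group. If the fundamental group is finite, it equals a vertex
group. The fundamental group of a finite graph of finite groups has a finite
quotient in which all vertex groups embed.

Our orbifolds are compact orientable 3-manifolds with finitely many disjoint,
properly embedded \emph{singular arcs}. Each arc has an \emph{order} $m\ge2$,
meaning cone angle $2\pi/m$. The fundamental group of the orbifold is that of the
complement of the arcs, with the $m$th power of the meridian of each arc set to
$1$. In this setting a \emph{bad 2-suborbifold} is an embedded sphere, transverse
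to the arcs, that meets them in exactly one point, or in exactly two points of
different orders. We need the following consequence of the orbifold theorem.

\begin{theorem}[Boileau, Leeb and Porti~{\cite[Corollary 1.3]{BLP}}]
  \label{thm:blp}
  A compact connected orientable 3-orbifold without bad 2-suborbifolds is the
  quotient of a compact 3-manifold by a finite group.
\end{theorem}

The fundamental group of such an orbifold is therefore virtually a 3-manifold
group. It also has a finite quotient in which every meridian has exactly the
order of its arc.

\section{Thickening Covers}
\label{sec:main}

Let $X$ be a finite complex. An embedding of $\widetilde X$ may treat the lifts of
one edge in unrelated ways, so it need not descend to any finite cover. We
therefore use only the fact that it exists. We first simplify $X$ until all
obstructions to thickening a cover are explicit. We then show that those
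obstructions that vanish in $\widetilde X$ already vanish in a finite cover,
provided that $\pi_1(X)$ is balanced.

\subsection{Cuts and Expansion Steps}
\label{sec:moves}

A homotopy equivalence between $X$ and $X'$ matches the covers $Z$ of $X$ with the
covers $Z'$ of $X'$ and identifies their cohomology. We call the two complexes
\emph{equivalent} if there is a homotopy equivalence with $W(Z)=W(Z')$ for all
these pairs, finite or infinite.

Let $L$ be the link of a vertex $v$ and let $(A,B)$ be a partition of its nodes.
The \emph{cut} along $(A,B)$ replaces $v$ by two vertices joined by a new edge.
One of them receives the ends in $A$ and the other those in $B$. Each corner
between $A$ and $B$ becomes a sheet of the new edge. The new links are $L/A$ and
$L/B$, where $L/A$ arises from $L$ by merging $A$ into one node and deleting the
corners inside $A$. Contracting the new edge undoes the cut and is a homotopy
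equivalence.

\begin{lemma}
  \label{lem:cut}
  A cut yields an equivalent complex in each of the following cases.
  \begin{compactenum}[(a)]
  \item No corner joins $A$ and $B$.
  \item Both $A$ and $B$ induce connected subgraphs.
  \item Every corner joins $A$ and $B$.
  \item $L/B$ is a theta graph, and the merged node is one of its poles.
  \end{compactenum}
\end{lemma}
\begin{proof}
  Let $Z$ and $Z'$ be corresponding covers before and after the cut. The lifts of
  the new edge are pairwise disjoint. Thus every class of $Z'$ is represented by
  a cocycle $\omega$ that vanishes on them, and these cocycles are exactly the
  cocycles of $Z$. We can now treat each lift of $v$ separately.

  Suppose $L/A$ and $L/B$ are drawn with opposite rotations at the merged nodes.
  Remove small discs around these nodes and glue the two spheres. This gives a
  drawing of $L$ in which all other rotations are unchanged.

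  Conversely, fix an embedding of $L$. In cases (a)--(c) we find a drawing of it
  and a simple closed curve that separates $A$ from $B$, crosses each corner
  between them once, and crosses no other corner. Shrinking either side of the
  curve to a point then gives the required embeddings of $L/A$ and $L/B$.

  In case (a), draw the two sides in disjoint discs. In case (b), $B$ lies in one
  face of the subgraph induced by $A$, and the curve closely follows the boundary
  of that face. In case (c), first assume that $L$ is connected. Place a point in
  each face and join it to all occurrences of nodes of $A$ on that face. This
  auxiliary graph meets $L$ only in $A$. It is connected, since consecutive
  neighbors of a node of $B$ share a face. The boundary of a thin neighborhood of
  a spanning tree is the desired curve. If $L$ is disconnected, do this for every
  component and place the results side by side along one curve.

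  In case (d), let $w$ be the other pole. Then $L$ is a subdivision of $L/A$, with
  $w$ in the role of the merged node, so it determines an embedding of $L/A$.
  Embed the theta graph $L/B$ such that $w$ keeps its rotation. Its other pole
  then has the opposite rotation, as required.
\end{proof}

Our second move passes a restriction from one end of an edge $e$ to the other.
Let $S$ be a set of sheets of $e$ with $2\le|S|\le\deg(e)-2$. The \emph{expansion
step} replaces $e$ by two parallel edges $e'$ and $e''$ that bound a new face of
length~2. The sheets in $S$ are attached to $e'$ and the others to $e''$. In the
links, each end of $e$ is split into two adjacent nodes. Flattening the new face
onto $e$ is a homotopy equivalence. The degrees of $e'$ and $e''$ are $|S|+1$ and
$\deg(e)-|S|+1$, and both are smaller than $\deg(e)$.

\begin{lemma}
  \label{lem:expand}
  Let $u$ be an end of $e$. If $S$ is consecutive around $u$ in every embedding
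  of the link containing $u$, the expansion step yields an equivalent complex.
\end{lemma}
\begin{proof}
  A cocycle has the same value on the two sides of each lift of the new face, so
  the cocycles of corresponding covers can be identified. Let $\beta$ denote the
  sheet of the new face at $e'$ and at $e''$.

  In an $\omega$-embedding, the rotation at a lift of $u$ has the form
  $\sigma_1\sigma_2$, where the sequence $\sigma_1$ lists $S$. The rotation at the
  other end is the same or its reversal. We can therefore split both nodes
  without creating crossings. The new rotations are $\sigma_1\beta$ and
  $\sigma_2\beta$ at $u$, and the same orders or their reversals at the other end.
  Conversely, contracting the corners of the new face turns $\sigma_1\beta$ and
  $\sigma_2\beta$ into $\sigma_1\sigma_2$, and turns their reversals into the
  reversal of $\sigma_1\sigma_2$.
\end{proof}

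\subsection{The Reduced Complex}

The moves cannot remove every edge of large degree. A \emph{binding} is a loop of
degree at least~4 whose two ends are the poles of a link that is a theta graph.
It is a circle along which several surfaces meet, as in the examples of the
introduction. Bindings play the role of the critical double arcs in~\cite{BR}. We
call a link \emph{rigid} if it is connected, has maximum degree at most~3, and has
exactly one embedding up to mirroring. A complex is \emph{reduced} if every vertex
either carries a binding or has a rigid link.

\begin{lemma}
  \label{lem:reduce}
  Given a finite complex, we can in polynomial time either compute an equivalent
  reduced complex or conclude that none of its covers is thickenable.
\end{lemma}
\begin{proof}
  We work in rounds. Initially and after each round, we make all links connected
  by cuts of type (a). If a link is not planar, no cover is thickenable and we
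  stop. Otherwise, let $e$ have maximum degree $\Delta$ among the edges that are
  not bindings. If $\Delta\ge4$, one of the following cases applies to its ends
  $u$ and $\bar u$. Note that a node that is not a cutvertex has all its corners
  in one block, and thus has an embedding tree.

  \smallskip\noindent\textbf{Case 1: $u$ is not a cutvertex and its embedding
  tree is not a single P-node.} Section~\ref{sec:orders} provides a set $S$ to
  which Lemma~\ref{lem:expand} applies. We perform the expansion step.

  \smallskip\noindent\textbf{Case 2: $u$ is not a cutvertex and its embedding
  tree is a single P-node.} Let $L$ be the link containing $u$ and let $w$ be the
  other pole of the parallel composition. The node $w$ is not an end of a
  binding, since then $u$ would be one too. Thus $\deg(w)\le\Delta$. It follows
  that $w$ has one corner in each of the $\Delta$ parts and no further corner.
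  Every component of $L-\{u,w\}$ is therefore attached by one corner to $u$ and by
  one to $w$. We cut off each of these components, using type (b). This creates
  edges of degree~2 and leaves a theta graph with poles $u$ and $w$. If
  $w=\bar u$, the edge $e$ is now a binding. Otherwise $\bar u$ lies in a
  different link and we contract $e$, which undoes a cut of type (d).

  \smallskip\noindent\textbf{Case 3: both $u$ and $\bar u$ are cutvertices.} We
  cut off each component of $L-u$, using type (b). Afterwards every corner in the
  link containing $u$ is incident to $u$. The node $\bar u$ lies in another link.
  It is still a cutvertex, since at most a connected set of other nodes was
  merged. We do the same for $\bar u$ and then contract $e$, which undoes a cut
  of type (c). On each side at least two edges were created, with positive
  degrees summing to $\Delta$.

  \smallskip
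  No round changes the link of an existing binding. To count the rounds, call an
  edge \emph{blocked} if both its ends are cutvertices. Bindings and edges of
  degree at most~3 get weight~$0$. Any other edge of degree $k$ gets weight $2k-7$
  if it is blocked and $k-3$ otherwise. A node does not become a cutvertex when
  other nodes are merged, when another node is split into two adjacent ones, or
  when corners are subdivided. Hence the only old edge that can become blocked is
  the edge with end $w$ in Case~2.

  In Case~1 neither part of $u$ is a cutvertex, so weight $\Delta-3$ is replaced by
  $\Delta-4$. In Case~2 either $e$ loses its weight by becoming a binding, or two
  edges of weight $\Delta-3$ are replaced by one of weight at most $2\Delta-7$. In
  Case~3 no new edge is blocked, because deleting its end from the link that was
  cut off leaves a connected graph. The new edges on each side have total weight
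  at most $\Delta-4$, so $2\Delta-7$ is replaced by at most $2\Delta-8$. Thus each
  round decreases the total weight. There are linearly many rounds, and each adds
  $O(\Delta)$ to the size.

  Now all edges other than bindings have degree at most~3. As long as two nodes of
  degree~3 in one link can be separated by deleting at most two corners, we cut
  along a minimum such separation. Its sides are connected, so this has type (b).
  It creates no node of degree~3 and distributes the existing ones over more
  links, so it happens polynomially often.

  Consider a resulting link at a vertex without a binding. If it has at most one
  node of degree~3, it is clearly rigid. Otherwise, any two such nodes are joined
  by three edge-disjoint paths. The link is then a subdivision of a
  3-edge-connected cubic multigraph. Such a multigraph is a theta graph or is
  3-connected, and in the latter case Whitney's theorem shows that the link is
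  rigid.
\end{proof}

\subsection{Q-Constraints and Bindings}
\label{sec:criterion}

Let $X$ be reduced and let $Y$ be the graph formed by its edges of degree~3. Fix
a reference embedding of every rigid link. Three sheets have only two circular
orders, so the reference rotations at the ends of an edge $e$ of $Y$ are either
opposite or equal. We set $\tau(e)=0$ or $\tau(e)=1$ accordingly.

For a binding $C$, choose a direction. Following a sheet along $C$ and then along
its path in the theta graph leads to a sheet of $C$ again. This defines a
permutation $\varphi_C$ of the sheets.

\begin{lemma}
  \label{lem:criterion}
  Let $Z$ be a cover of the reduced complex $X$ and let $\omega$ be a cocycle of
  $Z$. Then $Z$ has an $\omega$-embedding if and only if the following hold.
  \begin{compactitem}
  \item[(Q)] On each closed walk in the preimage of $Y$, the cocycle $\omega$ and
    the lift of $\tau$ have the same sum.
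  \item[(P)] If a circle $C'$ in $Z$ covers a binding $C$ with degree $m$, then
    $\varphi_C^m$ is order preserving if $\omega(C')=0$ and order reversing if
    $\omega(C')=1$.
  \end{compactitem}
\end{lemma}
\begin{proof}
  Edges of degree at most~2 impose no condition. The graph $Y$ and the bindings
  are pairwise disjoint, so we can consider their preimages independently.

  For a vertex $v$ over $Y$, let $x_v\in\Z_2$ indicate whether its reference
  embedding is mirrored. An edge $e=vv'$ is satisfied if and only if
  $\omega(e)=\tau(e)+x_v+x_{v'}$. These equations are solvable exactly if (Q)
  holds.

  A component over a binding is a line or a circle. We may choose the order of
  the sheets freely at one edge. This order determines the orders along the whole
  component. It is reversed once at each theta graph and once at each edge with
  $\omega=0$. On a line no conflict arises. On a circle $C'$ of degree $m$ it
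  returns permuted by $\varphi_C^m$, and reversed exactly if $\omega(C')=1$. A
  consistent choice thus exists exactly if (P) holds.
\end{proof}

We mostly use the case $\omega=0$ for a regular cover. Write $G=\pi_1(X)$.

\begin{cor}
  \label{cor:criterion}
  Let $\rho$ be a homomorphism from $G$ to any group. The cover belonging to
  $\ker\rho$ is orientably thickenable if and only if
  \begin{compactitem}
  \item[(Q$_\rho$)] $\tau$ vanishes on every closed walk in $Y$ that $\rho$ maps
    to $1$, and
  \item[(P$_\rho$)] $\varphi_C^m$ is order preserving whenever $\rho(C)$ has finite
    order $m$.
  \end{compactitem}
  In particular, $X$ is spatial if and only if both conditions hold for
  $\rho=\mathrm{id}$.
\end{cor}

\subsection{Pieces and Their Quotients}
\label{sec:pieces}

The reduced complex also tells us how to construct homomorphisms $\rho$. Remove
the interiors of the edges of degree~0, and cut along the frontiers of small
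regular neighborhoods of $Y$ and of the bindings. We call the resulting components
\emph{pieces}. The frontiers are disjoint arcs and circles, and we call the
circles \emph{seams}.

The neighborhood of a binding is a \emph{round} piece. Its fundamental group is
$\Z$, generated by the binding, and each of its seams winds around the binding a
nonzero number of times. All other pieces are \emph{solid}. A solid piece $V$ is a
deformation retract of a compact 3-manifold $M_V$ in which its seams are disjoint
simple closed curves on the boundary. To see this, we distinguish two cases.
\begin{compactitem}
\item If $V$ is the neighborhood of a component of $Y$, we assemble balls and
  1-handles as in the proof of Lemma~\ref{lem:neuwirth}, using the reference
  embeddings and the signs $\tau$. Then $w_1(M_V)=[\tau]$.
\item Otherwise, $V$ is a compact surface or a point, since the links away from
  $Y$ and the bindings are paths, cycles or empty. We take the interval bundle
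  over $V$ whose total space is orientable, or a ball. Then $w_1(M_V)=0$.
\end{compactitem}
We say that a homomorphism defined on $\pi_1(V)$ \emph{detects orientation} if
$w_1(M_V)$ vanishes on its kernel. Condition (Q$_\rho$) says precisely that $\rho$
detects orientation on every solid piece.

\begin{lemma}
  \label{lem:glue}
  For every piece $V$ let $Q_V$ be a quotient of $\pi_1(V)$. Assume that each
  seam has the same order, finite or infinite, in the quotients on its two sides.
  Then there is a homomorphism $\rho$ from $G$ whose kernel on each $\pi_1(V)$ is
  the kernel of $\pi_1(V)\to Q_V$. If all $Q_V$ are finite, the image of $\rho$ can
  be chosen finite.
\end{lemma}
\begin{proof}
  Form a graph with one vertex per piece and one edge per seam, frontier arc and
  edge of degree~0. By van Kampen's theorem, $G$ is generated by the groups
  $\pi_1(V)$ and a letter $t_x$ for each edge $x$ of this graph. The additional
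  relations are $t_x=1$ on a spanning tree and $t_aa^-t_a^{-1}=a^+$ for each seam
  $a$, where $a^-$ and $a^+$ are its two copies. Replace each $\pi_1(V)$ by $Q_V$
  in this presentation. Since the orders agree, the result presents the
  fundamental group of a graph of groups with cyclic edge groups and vertex groups
  $Q_V$. The claims follow from Section~\ref{sec:tools}.
\end{proof}

It remains to control the orders of the seams within one solid piece. The next
lemma shows that they can be prescribed almost freely. Its proof relies on the
seams being disjoint and simple.

\begin{lemma}
  \label{lem:orders}
  Let $a_1,\dots,a_k$ be disjoint simple closed curves in the boundary of a
  compact connected 3-manifold $M$. Set $\varepsilon_i=2$ if $a_i$ reverses
  orientation and $\varepsilon_i=1$ otherwise, and let $b_i=a_i^{\varepsilon_i}$.
  Let $f$ be a homomorphism from $\pi_1(M)$ to any group, and let $m_1,\dots,m_k$
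  be positive integers such that
  \begin{compactenum}[(i)]
  \item $m_i=1$ if and only if $f(b_i)=1$, and
  \item $m_i=m_j$ whenever $f(b_i)$ is conjugate to $f(b_j)^{\pm1}$.
  \end{compactenum}
  Then $\pi_1(M)$ has a finite quotient that detects orientation and in which each
  $a_i$ has order $\varepsilon_im_i$. Moreover, adding the relations $b_i^{m_i}=1$
  to $\pi_1(M)$ yields a group that is virtually a 3-manifold group.
\end{lemma}
\begin{proof}
  Let $M^+$ be the cover belonging to $\ker w_1(M)$. It is orientable and has
  degree at most~2. The curves over the $a_i$ are disjoint simple closed curves in
  $\partial M^+$, and each curve over $a_i$ represents a conjugate of $b_i$. Attach
  a 2-handle along each of them. If the curve lies over $a_i$ and $m_i\ge2$, make
  the cocore of the handle a singular arc of order $m_i$. The attaching curve is a
  meridian of this arc. Call the resulting orbifold $O$.

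  The fundamental group of the complement of the singular arcs is obtained from
  $\pi_1(M^+)$ by killing the curves with $m_i=1$. By (i), $f$ is defined on this
  group. A sphere meeting the arcs once would show that some $b_i$ with $m_i\ge2$
  has $f(b_i)=1$, contradicting (i). A sphere meeting them twice contains an
  annulus between two meridians, so the two orders agree by (ii). Hence $O$ has no
  bad 2-suborbifold.

  By Theorem~\ref{thm:blp}, $\pi_1(M^+)$ has a normal subgroup $K$ of finite index
  modulo which every curve over $a_i$ has order $m_i$. Each conjugate of $b_i$ in
  $\pi_1(M)$ is conjugate in $\pi_1(M^+)$ to one of these curves. Thus $b_i$ also
  has order $m_i$ modulo the intersection $K'$ of all conjugates of $K$ in
  $\pi_1(M)$. Since $K'\subseteq\ker w_1(M)$, the quotient $\pi_1(M)/K'$ detects
  orientation, and $a_i$ has order $\varepsilon_im_i$ in it. Finally, the group in
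  the last claim contains $\pi_1(O)$ with index at most~2.
\end{proof}

We will repeatedly use the following observation. If $f$ detects orientation and
$f(a_i)$ has finite order, then this order is divisible by $\varepsilon_i$, and so
\begin{equation}
  \label{eq:order}
  \ord f(a_i)=\varepsilon_i\cdot\ord f(b_i).
\end{equation}

\subsection{Balanced Instances}
\label{sec:balanced}

We now choose orders that fit together across all pieces. Each seam and each
binding determines an element of $G$ up to conjugation and inversion. We call
these elements \emph{distinguished}.

\begin{lemma}
  \label{lem:balanced}
  Let $X$ be reduced and spatial. If all distinguished elements of infinite order
  are balanced, then $X$ has an orientably thickenable finite cover.
\end{lemma}
\begin{proof}
  Call two elements of infinite order \emph{commensurable} if they have conjugate
  nontrivial powers. In each commensurability class containing a distinguished
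  element, fix one such element $g$. For $h$ in that class, with $h^q$ conjugate
  to $g^p$ and $p,q\ne0$, set $\ell(h)=|p/q|$. This is well defined. If $h^{q'}$ is
  also conjugate to $g^{p'}$, then $g^{pq'}$ is conjugate to $g^{p'q}$, and
  $|pq'|=|p'q|$ because $g$ is balanced. The function $\ell$ is invariant under
  conjugation and satisfies $\ell(h^j)=|j|\,\ell(h)$ for $j\ne0$.

  Choose a positive integer $N$ such that, for every distinguished $h$ of infinite
  order, the number $n(h)=N/\ell(h)$ is an integer divisible by $4$ and by the
  orders of all permutations $\varphi_C$. For distinguished $h$ of finite order set
  $n(h)=\ord(h)$. We construct a finite quotient of each piece in which every seam
  $a$ has order $n(a)$.

  For the round piece of a binding $C$ we take the cyclic group of order $n(C)$. A
  seam $a$ that winds $d$ times around $C$ is conjugate to $C^{\pm d}$. If $C$ has
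  infinite order, then $n(a)=n(C)/d$. Otherwise $n(a)=n(C)/\gcd(n(C),d)$. In both
  cases $a$ has order $n(a)$ in the quotient.

  For a solid piece $V$ with seams $a_i$ we apply Lemma~\ref{lem:orders} to $M_V$,
  the natural map $f\colon\pi_1(V)\to G$, and $m_i=n(a_i)/\varepsilon_i$. Since $X$
  is spatial, $f$ detects orientation. If $f(a_i)$ has finite order, then
  $m_i=\ord f(b_i)$ by~\eqref{eq:order}. Otherwise $m_i=N/\ell(f(b_i))$, which is
  an integer and at least~$2$. Conditions (i) and (ii) follow. We obtain a finite
  quotient that detects orientation and gives each $a_i$ the order $n(a_i)$.

  Lemma~\ref{lem:glue} combines these quotients into a homomorphism $\rho$ with
  finite image. It detects orientation on all solid pieces, so (Q$_\rho$) holds.
  For a binding $C$, the order of $\rho(C)$ is $n(C)$. If $C$ has infinite order in
  $G$, then $\varphi_C^{n(C)}$ is the identity. Otherwise, it is order preserving by
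  (P$_{\mathrm{id}}$). Thus (P$_\rho$) holds too, and
  Corollary~\ref{cor:criterion} completes the proof.
\end{proof}

Together with the reduction, this gives our main result.

\begin{theorem}
  \label{thm:main}
  For a finite complex $X$ the following are equivalent.
  \begin{compactenum}[(1)]
  \item The universal cover of $X$ is thickenable and $\pi_1(X)$ is balanced.
  \item Some finite cover of $X$ is orientably thickenable.
  \item Some finite cover of $X$ is thickenable.
  \end{compactenum}
\end{theorem}
\begin{proof}
  Assume (1). Then Lemma~\ref{lem:reduce} yields an equivalent reduced complex,
  and Lemma~\ref{lem:balanced} gives (2). Clearly (2) implies (3). Assume (3). The
  universal cover is a cover of a thickenable complex and hence thickenable. By
  Lemma~\ref{lem:neuwirth}, a subgroup of finite index in $\pi_1(X)$ is a
  3-manifold group. After passing to the orientation cover, the manifold is
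  orientable. Hence $\pi_1(X)$ is balanced by Section~\ref{sec:tools}.
\end{proof}

\section{Applications}
\label{sec:app}

We first draw the consequences for groups. We then use the reduced complex to
obtain algorithms, for the covers of a complex and for the complex itself.

\subsection{Groups with a Cayley Complex in 3-Space}
\label{sec:groups}

We call a group \emph{spatial} if it is the fundamental group of a spatial
complex. This includes every group with a finite presentation whose Cayley complex
embeds topologically in $\R^3$. It also includes every 3-manifold group, since we
can take the 2-skeleton of a triangulation. Theorem~\ref{thm:main} thus gives the
following characterization.

\begin{cor}
  A group is virtually a 3-manifold group if and only if it is balanced and
  virtually spatial. In particular, every hyperbolic or CAT(0) group with a Cayley
  complex in $\R^3$ is virtually a 3-manifold group.
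\end{cor}

For the second statement, recall that in these groups every element of infinite
order has positive stable translation length~\cite{BH}. This length is invariant
under conjugation and is multiplied by $|p|$ in the $p$th power, so the groups
are balanced.

The pieces also describe the spatial groups that are not balanced.

\begin{theorem}
  \label{thm:structure}
  Every spatial group is the fundamental group of a finite graph of groups whose
  edge groups are cyclic and whose vertex groups are virtually 3-manifold groups.
\end{theorem}
\begin{proof}
  Let $G=\pi_1(X)$ with $X$ reduced and spatial. For a round piece $V$, let $G_V$
  be the image of $\pi_1(V)$ in $G$. It is cyclic. For a solid piece, obtain $G_V$
  from $\pi_1(V)$ by adding the relation $a^r=1$ for every seam $a$ of finite order
  $r$ in $G$. Apply Lemma~\ref{lem:orders} to these seams only, with the natural
  map $f$ to $G$ and $m_i=\ord f(b_i)$. By~\eqref{eq:order} it shows that $G_V$ is
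  virtually a 3-manifold group.

  Since $G_V$ maps to $G$, each seam has the same order in $G_V$ as in $G$. The
  proof of Lemma~\ref{lem:glue} therefore yields a graph of groups with vertex
  groups $G_V$. All added relations already hold in $G$, so its fundamental group
  is $G$.
\end{proof}

For finite groups we obtain a three-dimensional counterpart of Maschke's result.

\begin{cor}
  Every finite spatial group is isomorphic to a subgroup of $O(4)$.
\end{cor}
\begin{proof}
  The group $G$ equals one of the groups $G_V$. Cyclic groups embed in $O(4)$, so
  let $V$ be solid. Then $G$ acts freely and smoothly on the corresponding finite
  cover of $M_V$. This cover is orientable, and its fundamental group is normally
  generated by the curves over the seams. Attaching 2-handles along them yields a
  compact simply connected manifold, whose boundary consists of spheres. The
  stabilizer of an attaching annulus acts on it by rotations, possibly composed
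  with the reflection in its core. Hence the action extends over the handles.
  Finite smooth actions on the 2-sphere are conjugate to orthogonal ones, so it
  also extends over balls capping the boundary. By the Poincar\'e
  conjecture~\cite{MT}, we obtain a faithful smooth action on $S^3$. Every such
  action of a finite group is conjugate to an orthogonal one~\cite{DL}.
\end{proof}

Without torsion we get an exact description. A \emph{book of 3-manifolds} is a
connected space built from finitely many disjoint compact 3-manifolds and circles
by attaching finitely many arcs and annuli. Arcs are attached at their endpoints.
One side of each annulus is attached to one of the circles by a covering map. The
other side is identified with a simple closed curve in the boundary of one of the
manifolds. These curves must be pairwise disjoint, and each must have infinite
order in its manifold.

\begin{theorem}
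  A torsion-free group is spatial if and only if it is the fundamental group of a
  book of 3-manifolds.
\end{theorem}
\begin{proof}
  Let $G$ be torsion-free and spatial, and consider the graph of groups from
  Theorem~\ref{thm:structure}. Seams of finite order are trivial in $G$. They thus
  preserve orientation and are two-sided in $\partial M_V$. Attaching 2-handles
  along them gives a manifold with fundamental group $G_V$, and the other seams
  remain in its boundary. We represent a round piece by a circle if its group is
  infinite, and by a ball otherwise. Trivial edge groups become arcs and the
  remaining seams become annuli. An annulus between two manifolds is subdivided by
  a new circle. The result is a book with fundamental group $G$.

  Conversely, triangulate a book and let $X$ be its 2-skeleton. Since the curves
  have infinite order, the fundamental groups of all manifolds and circles embed
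  in $\pi_1(X)$, and the annuli lift to strips in $\widetilde X$. Cut the strips
  along their center lines and delete the lifted arcs. Each resulting part is of
  one of two kinds. It may be the product of a finite star and a line. Otherwise,
  it lies in the universal cover of one of the manifolds with an outer collar
  added. In both cases it has a $0$-embedding. Along the center lines
  $\widetilde X$ is a surface, so they impose no condition, and neither do the
  arcs. Thus $\widetilde X$ has a $0$-embedding.
\end{proof}

\subsection{Universal and Virtual Thickenability}
\label{sec:decide}

The problem {\sc Universal Thickenability} asks whether a given finite complex is
spatial, and {\sc Virtual Thickenability} asks whether it is virtually
thickenable. The input does not include a solution to the word problem of $G$, so
we cannot simply evaluate the conditions of Corollary~\ref{cor:criterion}.
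Instead, we show that they have a finite witness, even if no finite cover is
thickenable.

Let $X$ be reduced. A \emph{certificate} assigns a label $o(x)\in\{1,2,\dots,\infty\}$
to each seam and binding $x$. It also assigns to each solid piece $V$ a finite
quotient $\rho_V$ of $\pi_1(V)$ that detects orientation. Let $\mu$ be the maximum
of $1$ and all finite labels. We require the following.
\begin{compactitem}
\item A seam winding $d$ times around a binding $C$ is labeled with the order of
  the $d$th power of a generator in the cyclic group of order $o(C)$. If $o(C)$ is
  finite, $\varphi_C^{o(C)}$ is order preserving.
\item For a seam $a$ of a solid piece $V$, the order of $\rho_V(a)$ is $o(a)$ if
  this label is finite, and is greater than $2\mu$ otherwise.
\end{compactitem}
Certificates are finite objects and can be checked by an algorithm.

\begin{lemma}
  \label{lem:certificate}
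  If $X$ is spatial, it has a certificate whose labels are the orders in $G$.
  Conversely, if $X$ has a certificate, then $X$ is spatial and everything labeled
  $\infty$ has infinite order in $G$.
\end{lemma}
\begin{proof}
  Let $X$ be spatial and use the orders in $G$ as labels. The first requirement
  follows from (P$_{\mathrm{id}}$). For the second, apply Lemma~\ref{lem:orders}
  with the natural map $f$ to $G$. Take $m_i=\ord f(b_i)$ if this is finite and
  $m_i=2\mu+1$ otherwise, and use~\eqref{eq:order}.

  Now consider any certificate. For a solid piece $V$, let $Q_V$ arise from
  $\pi_1(V)$ by adding the relations $a^{o(a)}=1$ for the finite labels. We claim
  that every seam $a$ has order $o(a)$ in $Q_V$. For finite labels this holds
  because $\rho_V$ factors through $Q_V$. For the others, fix $k\ge1$ and apply
  Lemma~\ref{lem:orders} with $f=\rho_V$. Take $m_i=\ord f(b_i)$ for finite labels
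  and $m_i=k\cdot\ord f(b_i)$ for infinite ones. The order of $f(b_i)$ is at most
  $\mu$ in the first case and greater than $\mu$ in the second, so (i) and (ii)
  hold. We get a quotient of $Q_V$ in which the seams labeled $\infty$ have order
  at least $k$. As $k$ is arbitrary, the claim follows.

  For the round piece of $C$, let $Q_V$ be cyclic of order $o(C)$.
  Lemma~\ref{lem:glue} yields a homomorphism $\rho$ under which the order of each
  seam and binding is its label. It satisfies (P$_\rho$) by the first requirement.
  It satisfies (Q$_\rho$) because each $\rho_V$ detects orientation and factors
  through $Q_V$. Hence some cover of $X$ is thickenable, and so is $\widetilde X$.
\end{proof}

\begin{theorem}
  {\sc Universal Thickenability} and {\sc Virtual Thickenability} are decidable.
\end{theorem}
\begin{proof}
  By Lemma~\ref{lem:reduce} we either reject at once or may assume that $X$ is
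  reduced. For the first problem we run two searches in parallel. One looks for a
  certificate. The other enumerates the null-homotopic closed walks. It looks for
  one in $Y$ on which $\tau$ is odd, or for a power $C^m$ of a binding with $m\ge1$
  such that $\varphi_C^m$ is not order preserving. Powers of order preserving
  permutations are order preserving. Thus, by Corollary~\ref{cor:criterion}, the
  second search succeeds exactly if $X$ is not spatial. By
  Lemma~\ref{lem:certificate} the first succeeds exactly if it is.

  For the second problem we reject if $X$ is not spatial. Otherwise we again run
  two searches. One tests all finite covers for thickenability. The other looks
  for a certificate, an element $g$ labeled $\infty$ in it, and a relation
  $tg^pt^{-1}=g^q$ in $G$ with $|p|\ne|q|$. If the second search succeeds, $G$ is
  not balanced, and $X$ is not virtually thickenable by Theorem~\ref{thm:main}. If
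  the first never succeeds, Lemma~\ref{lem:balanced} provides a distinguished
  element of infinite order that is not balanced. The second search then succeeds
  by Lemma~\ref{lem:certificate}.
\end{proof}

\subsection{General Thickenability}
\label{sec:poly}

The problem {\sc General Thickenability} asks whether a finite complex embeds in
some 3-manifold, orientable or not. Compared with the orientable case, the
difficulty is that there may be exponentially many candidates for the class
$\omega$. Our reduction handles all of them at once.

\begin{theorem}
  For every finite complex $X$, the set $W(X)$ is empty or an affine subspace of
  $H^1(X;\Z_2)$. {\sc General Thickenability} can be solved in polynomial time.
\end{theorem}
\begin{proof}
  By Lemma~\ref{lem:reduce} we may assume that $X$ is reduced. We apply
  Lemma~\ref{lem:criterion} with $Z=X$ and regard the values $\omega(e)$ and $x_v$
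  as unknowns over $\Z_2$. Each face gives a linear equation, which makes $\omega$
  a cocycle. Condition (Q) is expressed by the equations
  $\omega(e)=\tau(e)+x_v+x_{v'}$ for the edges $e=vv'$ of $Y$. For each binding
  $C$, Lemma~\ref{lem:perm} determines which values of $\omega(C)$ satisfy (P). If
  neither does, we reject. If exactly one does, we add the equation fixing it.
  The set $W(X)$ is the image of the solution set of this system under a linear
  map, and Gaussian elimination decides whether it is empty.
\end{proof}

\section{Conclusion}
\label{sec:concl}

We applied the expansion of shared circular orders to all covers of a 2-complex at
once. What remains are parity constraints and one permutation per binding. The
same reduction cuts the complex into circles and pieces of 3-manifolds, and the
orbifold theorem supplies enough finite quotients of these pieces. As a result, an
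embedding of the universal cover implies an embedding of a finite cover, unless a
Baumslag--Solitar relation prevents it. This led to a description of the groups
with a Cayley complex in 3-space and to algorithms for three thickenability
problems.

\paragraph{Open problems.}
The algorithms of Section~\ref{sec:decide} come with no useful time bound, and we
do not know the complexity of these two problems. Nor do we have a good bound on
the degree of the smallest thickenable cover. Our groups act freely, whereas the
generalized Cayley complexes of~\cite{GK} allow stabilizers of edges and faces. Is
a balanced group virtually a 3-manifold group whenever it acts properly and
cocompactly on a simply connected thickenable complex? An extension of our proof
would need moves that respect the finite stabilizers.

\end{document}
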